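\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\widehat{G}_r}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title{The ground state representation of systems with\\
non-amenable symmetries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Niedermaier and Seiler, the equivariant generalized
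ground states of an $\SO_0(1,N)$ invariant transfer operator single out the
limit of the spherical principal series. We prove this by a cutoff in
horospherical coordinates and the equality case of the Cauchy--Schwarz
inequality. (i) For ground states that are square integrable in the relative
coordinates, one argument excludes all other principal and discrete series
representations, without side conditions. (ii) The same argument describes the
ground states that remain. (iii) If square integrability is only required
against a weight, the exclusion of the discrete series under the original side
conditions survives, but uniqueness within the principal series is false.
(iv) The proof extends to every noncompact connected linear semisimple group.
\end{abstract}

\section{Introduction}

A normalizable ground state of a positivity improving transfer operator is
unique, hence invariant under all symmetries of the kernel. For particles or
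spins on hyperbolic space an invariant function cannot be normalized, and one
has to look for generalized ground states. These come in infinite multiplets, as
was found for the hyperbolic spin chain in \cite{chain} and for hyperbolic sigma
models in \cite{DNS}. Niedermaier and Seiler \cite{NS} showed that the
representation carried by the multiplet does not depend on the interaction; see
\cite{Seiler} for a review. The purpose of this note is to give a short proof of
their theorem.

Let $G=\SO_0(1,N)$, $N\geq 2$, let $K=\SO(N)$, and let $Q=G/K$ be hyperbolic
space with base point $o$. The group acts diagonally on the configuration space
$\cM=Q^\nu$. Every configuration can be written as $gn$, with $g\in G$ and $n$
in the set $\cN$ of `relative' configurations, those whose first particle sits
at $o$. An invariant transfer operator $\bt$ on $L^2(\cM)$ gives rise to a fiber
operator $\bt_\sigma$ for each representation $\pi_\sigma$ in the restricted
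dual $\Gr$. It also gives rise to a space $\cG_\sigma(\bt)$ of solutions of
$\bt\Omega=\|\bt\|\Omega$ which transform according to $\pi_\sigma$ and are
square integrable over $\cN$. The definitions are recalled in Section 2. The
restricted dual consists of the principal series and, for even $N$, the discrete
series. The label $\sigma=00$ denotes the limit of the spherical principal
series.

The main theorem of \cite{NS}, Theorem 1.1 there, makes two assertions.
\begin{itemize}
\item[(A)] Only principal series representations can have
$\cG_\sigma(\bt)\neq\{0\}$, provided that (i) $\cG_\sigma(\bt)$ contains a
strictly positive function, or (ii) it contains a $K$-singlet, or (iii)
$\bt_\sigma$ is compact.
\item[(B)] Within the principal series only $\sigma=00$ can have
$\cG_\sigma(\bt)\neq\{0\}$.
\end{itemize}
Both are contained in part (a) of the following statement.

\begin{theorem}\label{main}
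Let $\bt$ be an invariant transfer operator and let $\sigma\in\Gr$,
$\sigma\neq00$. Then:
\begin{itemize}
\item[(a)] $\cG_\sigma(\bt)=\{0\}$.
\item[(b)] If $\bt_\sigma$ is compact, then $\|\bt_\sigma\|<\|\bt\|$.
\end{itemize}
\end{theorem}

The description of the remaining fiber, given in \cite[Theorem 1.2]{NS} for
compact fiber operators, comes out of the same proof. We realize $\pi_{00}$ on
$L^2(S^{N-1})$ and write points of $Q$ in hyperboloid coordinates
$q=(q_0,\vec q\,)$.

\begin{theorem}\label{second}
The operator $\bt_{00}$ is positive and positivity improving, and
$\|\bt_{00}\|=\|\bt\|$. The space $\cG_{00}(\bt)$ is nonzero if and only if
$\|\bt\|$ is an eigenvalue of $\bt_{00}$, in particular whenever $\bt_{00}$ is
compact. The eigenvalue is then simple and has an a.e.\ strictly positive
eigenfunction $\psi_0(n,\vec p\,)$. Further $\cG_{00}(\bt)$ carries the
representation $\pi_{00}$, and a dense subspace of it is spanned by the
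translates of
\begin{equation}\label{poisson}
\Omega(g^{-1}n)=\int_{S^{N-1}}\!dS(p)\,
\frac{\psi_0(n,\vec p\,)}{(q_0-\vec q\cdot\vec p\,)^{(N-1)/2}}\,,\qquad q=go\,.
\end{equation}
\end{theorem}

The spaces $\cG_\sigma(\bt)$ used here are those of \cite[Section 3.3]{NS}. In
Section 3.4 of that paper the same symbol is also used for a larger class, in
which square integrability over $\cN$ is only required after multiplication by a
weight. We prove (A) for this class as well. Assertion (B) is false for it: two
free particles provide a counterexample. The same system shows that the
compactness hypothesis in Theorem \ref{main}(b) cannot simply be dropped.

The proof in \cite{NS} runs through the Plancherel decomposition of $L^2(\cM)$,
a direct integral decomposition of $\bt$, kernel estimates for the principal
series and continuity of the fiber norms in the spectral parameter. The discrete
series is handled separately. None of these steps is needed here. Instead we
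single out a point at infinity of $Q$, with stabilizer $P$. A vector in any
fiber then becomes a vector valued function $f$ on $\cM$ which transforms under
a unitary representation $\tau$ of $P$. Cutting $f$ off to a long box in the
upper half space shows that $\bt\leq\|\bt\|$ on all such functions. If $f$ is a
ground state, comparison with its pointwise length shows that it points in a
constant direction. This direction is fixed by $\tau$, which is possible only
for $\sigma=00$.

The ingredients have a long history. Comparing a vector in an induced
representation with its pointwise length is Herz's majorization principle
\cite{Herz}, and it is also the idea behind \cite[Proposition 4.1]{NS}. The
cutoff is the F{\o}lner argument for the amenable group $P$, familiar from the
theory of convolution operators \cite{BC}. Its closest precedent is the work of
Saloff-Coste and Woess \cite{SW1,SW2}, who compare an operator invariant under
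an amenable, possibly non-unimodular group with a reduced operator on the orbit
space. The equality case is treated as in the Perron--Frobenius theorem
\cite[Section XIII.12]{RS}. The simplification comes from applying these tools
to an arbitrary unitary representation of $P$, so that all of $\Gr$ is covered
at once.

Section 2 fixes the setting and rewrites the fibers in horospherical terms.
Section 3 contains the cutoff argument and the equality case. The theorems are
deduced in Section 4, where the weighted class is also discussed. Other groups
are treated in the conclusions, and the counterexample in Appendix A.

\section{Horospherical description of the fibers}

Here we recall the objects entering the theorems and express them through
functions on $\cM$ that are covariant under $P$ alone. Inner products are
antilinear in the first argument, Hilbert spaces are separable, and Haar
measures of compact groups have total mass one.

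\subsection{Transfer operators and their fibers}

The only property of the configuration space that will be used is
\begin{equation}\label{slice}
\cM=(G\times\cN)/K\,,\qquad
\int_\cM\!dm\,\phi(m)=\int_G\!dg\int_\cN\!dn\,\phi(gn)\,,
\end{equation}
where $\cN\subset\cM$ is a $K$-invariant subset carrying a $K$-invariant measure
$dn$. For $\cM=Q^\nu$ this is clear. By Abels' global slice theorem
\cite{Abels}, every Riemannian manifold with a proper isometric $G$-action is of
this form, so such manifolds are covered too.

\begin{definition}
An invariant transfer operator is a positive operator $\bt$ on $L^2(\cM)$ with a
continuous, symmetric, a.e.\ strictly positive kernel $T$ such that
\[
T(gm,gm')=T(m,m')\,,\qquad C:=\sup_m\int\!dm'\,T(m,m')<\infty\,.
\]
We set $\lb:=\|\bt\|$. For any scalar or vector valued function $f$ we write
$(\bt f)(m)=\int dm'\,T(m,m')f(m')$, whenever the integral converges absolutely.
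\end{definition}

For a unitary representation $\pi$ of $G$ on $\cL$, the fiber $\cH_\pi$ is the
Hilbert space of measurable maps $\Phi:\cM\to\cL$ with
\begin{equation}\label{fiber}
\Phi(gm)=\pi(g)\Phi(m)\,,\qquad
\|\Phi\|^2:=\int_\cN\!dn\,\|\Phi(n)\|^2<\infty\,.
\end{equation}
The fiber operator $\bt_\pi$ is $\bt$ acting on $\cH_\pi$, that is,
\[
(\bt_\pi\Phi)(n)=\int\!dg\,dn'\,T(n,gn')\,\pi(g)\Phi(n')\,.
\]
For $\pi=\pi_\sigma$ we write $\cL_\sigma$, $\cH_\sigma$ and $\bt_\sigma$. This
is the operator of \cite[Section 3.2]{NS}, where the point $g^{-1}n$ is denoted
by $(g,n)$.

Since $T(n,gn')=T(n',g^{-1}n)$ and $G$ is unimodular, the measure
$T(n,gn')\,dg\,dn\,dn'$ is invariant under $(g,n,n')\mapsto(g^{-1},n',n)$.
Together with the Cauchy--Schwarz inequality this gives, for every $G$-invariant
function $h\geq0$,
\begin{equation}\label{schur}
\int\!dn\,(\bt h)(n)^2\leq C\int\!dg\,dn\,dn'\,T(n,gn')\,h(n')^2
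\leq C^2\int\!dn\,h(n)^2\,.
\end{equation}
Taking $h(m)=\|\Phi(m)\|$ shows that $\bt_\pi$ is well defined and bounded. The
same substitution shows that it is selfadjoint.

\subsection{Equivariant ground states}

\begin{definition}\label{ground}
A function $\Omega$ on $\cM$ is $\sigma$-equivariant if $\Omega(m)=\Tr\,F(m)$
for a measurable map $F$ from $\cM$ to the trace class operators on $\cL_\sigma$
with $F(gm)=F(m)\pi_\sigma(g)^{-1}$. The space $\cG_\sigma(\bt)$ consists of
those $\sigma$-equivariant functions for which
\begin{equation}\label{norm}
\int_\cN\!dn\,\|F(n)\|_1^2<\infty\qquad\text{and}\qquad
\bt\Omega=\lb\Omega\quad\text{a.e.},
\end{equation}
where $\|\cdot\|_1$ is the trace norm.
\end{definition}

Thus $\Omega(g^{-1}n)=\Tr[F(n)\pi_\sigma(g)]$, as in \cite[Section 3.3]{NS}.

\begin{lemma}\label{eigen}
$\cG_\sigma(\bt)\neq\{0\}$ if and only if $\lb$ is an eigenvalue of
$\bt_\sigma$. If the eigenspace is spanned by a single vector $\Phi_0$, then
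$\cG_\sigma(\bt)$ consists of the functions $\Omega_v(m)=(\Phi_0(m),v)$,
$v\in\cL_\sigma$.
\end{lemma}

\begin{proof}
If $\Phi$ is an eigenvector, the rank one operators $F(m)=(\Phi(m),\cdot\,)\,v$
show that $(\Phi(\cdot),v)$ lies in $\cG_\sigma(\bt)$. This function is nonzero
for a suitable $v$.

Conversely let $\Omega=\Tr\,F\in\cG_\sigma(\bt)$. By (\ref{schur}) the map
$D=\bt F-\lb F$ is defined a.e.\ and takes trace class values. It obeys the same
transformation law as $F$, and $\Tr\,D=0$ a.e. So for almost every $n$ we have
$\Tr[D(n)\pi_\sigma(g)]=0$ for almost all $g$, and by continuity for all $g$. By
Schur's lemma and the double commutant theorem, the span of $\pi_\sigma(G)$ is
ultraweakly dense in the bounded operators. Hence $D=0$. For each
$e\in\cL_\sigma$ the map $m\mapsto F(m)^\dagger e$ therefore lies in the kernel
of $\bt_\sigma-\lb$, and if $\Omega\neq0$ one of these maps is nonzero. If that
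kernel is spanned by $\Phi_0$, then $F(m)^\dagger e$ equals $\Phi_0(m)$ times a
bounded linear functional $(v,e)$ of $e$. This means $\Omega=\Omega_v$.
\end{proof}

\subsection{Restriction to the stabilizer of a point at infinity}

Realize $Q$ as the half space $\{(x,y):x\in\R^{N-1},\,y>0\}$, with $o=(0,1)$,
and put $\rho=(N-1)/2$. The stabilizer $P$ of $\infty$ consists of the maps
\[
p(x,y)=(aRx+b,\,ay)\,,\qquad a=a(p)>0\,,\quad b\in\R^{N-1},\quad
R\in M:=\SO(N-1)\,.
\]
The subgroup $S$ defined by $R=1$ acts simply transitively on $Q$. Identifying
$s\in S$ with $so$, its product and its left Haar measure are
\begin{equation}\label{product}
(x,y)(b,a)=(x+yb,\,ya)\,,\qquad ds=y^{-N}dx\,dy\,.
\end{equation}
We have $G=SK$ with $dg=ds\,dk$, and $P=SM$ with left Haar measure $dp=ds\,dR$.
Hence $\cM=S\times\cN$ with $dm=ds\,dn$. A change of variables gives
\begin{equation}\label{modular}
\int_P\!dp\,h(pp_0)=a(p_0)^{2\rho}\int_P\!dp\,h(p)\,.
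\end{equation}

Let $\tau$ be a unitary representation of $P$ on a Hilbert space $V$. The
induced representation $I(\tau)$ acts unitarily, by right translations, on the
functions $v:G\to V$ with
\[
v(pg)=a(p)^\rho\,\tau(p)\,v(g)\,,\qquad
\|v\|^2:=\int_K\!dk\,\|v(k)\|^2<\infty\,.
\]
The principal series representation $\pi_{\om\xi}$ is $I(\tau)$ for
$\tau(p)=a(p)^{i\om}\xi(R)$, where $\om\geq0$ and $\xi$ is an irreducible
representation of $M$. In particular $\pi_{00}=I(1)$, and this representation is
irreducible \cite{Kostant}. All we need to know about $\Gr$ is the description
which already underlies (A) and (B): each $\pi_\sigma$ is irreducible, and is
contained either in some $\pi_{\om\xi}$ or, for the discrete series, in
$L^2(G)$; see \cite{Knapp}.

\begin{lemma}\label{embed}
If $\sigma\neq00$, then $\pi_\sigma$ is contained in $I(\tau)$ for some $\tau$
which has no nonzero fixed vector.
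\end{lemma}

\begin{proof}
For the principal series, $\tau=a^{i\om}\xi$ is irreducible and nontrivial. For
the discrete series take $V=L^2(P,dp)$ and
$[\tau(p_0)h](p)=a(p_0)^{-\rho}h(pp_0)$, which is unitary by (\ref{modular}).
The formula $v(g)(p)=\phi(pg)$ embeds the right regular representation on
$L^2(G)$ isometrically in $I(\tau)$. A fixed vector of $\tau$ would be a
multiple of $a(p)^\rho$, and this function is not square integrable.
\end{proof}

Let $\cH(\tau)$ be the Hilbert space of measurable $f:\cM\to V$ with
\begin{equation}\label{cov}
f(pm)=a(p)^\rho\,\tau(p)\,f(m)\,,\qquad
\|f\|^2:=\int_\cN\!dn\,\|f(n)\|^2<\infty\,.
\end{equation}
The next lemma is a form of Frobenius reciprocity.

\begin{lemma}\label{frob}
The formula $\Phi(m)(g)=f(gm)$ defines a unitary map $f\mapsto\Phi$ from
$\cH(\tau)$ onto $\cH_{I(\tau)}$ which commutes with $\bt$. In particular $\bt$
is bounded and selfadjoint on $\cH(\tau)$.
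\end{lemma}

\begin{proof}
The transformation laws are immediate, and
$\|\Phi\|^2=\int dn\,dk\,\|f(kn)\|^2=\|f\|^2$. The map commutes with $\bt$
because $(\bt f)(gm)=\int dm'\,T(m,m')f(gm')$. Absolute convergence a.e.\
follows from (\ref{schur}), since $\int dk\,\|f(km')\|\leq\|\Phi(m')\|$.

To see that the map is onto, let $\Phi\in\cH_{I(\tau)}$. Then
$\Phi(k_0n)(k)=\Phi(n)(kk_0)$, so the element $(n,k)\mapsto\Phi(k^{-1}n)(k)$ of
$L^2(\cN\times K;V)$ is invariant under right translations in $k$. It is
therefore a function $f(n)$ of $n$ alone, and $\Phi(n)(k)=f(kn)$ a.e. It follows
that $f(Rn)=\tau(R)f(n)$ a.e.\ for $R\in M$. After averaging over $M$ we may
assume that this holds identically. Now $f(sn):=a(s)^\rho\tau(s)f(n)$ is the
required preimage.
\end{proof}

\section{The spectral problem on a fiber}

In this section $\tau$ is an arbitrary unitary representation of $P$. On
$\cH(\tau)$ the quadratic form of $\bt$ is the absolutely convergent integral
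\begin{equation}\label{form}
(f,\bt f)=\int_\cN\!dn\int_\cM\!dm'\;T(n,m')\,\big(f(n),f(m')\big)\,.
\end{equation}
Indeed the pointwise length $u(m)=\|f(m)\|$ lies in $\cH(1)$ and has the same
norm as $f$, and the integral of the modulus is at most $(u,\bt u)$.

\subsection{The upper bound}

\begin{proposition}\label{bound}
For all $f\in\cH(\tau)$ one has $0\leq(f,\bt f)\leq\lb\|f\|^2$.
\end{proposition}

\begin{proof}
On $S$ consider the measure $d\mu=a(s)^{2\rho}ds=dx\,dy/y$ and the boxes
\[
B_L=\{(x,y):\ |x|<1,\ e^{-L}<y<1\}\,.
\]
Put $\phi_L(sn)=f(sn)$ for $s\in B_L$, and $\phi_L(sn)=0$ otherwise. By
(\ref{cov}), $\phi_L$ lies in $L^2(\cM;V)$ and has squared norm
$\mu(B_L)\|f\|^2$. On that space $\bt$ acts componentwise, so
\begin{equation}\label{l2}
0\leq\frac{(\phi_L,\bt\phi_L)_{L^2}}{\mu(B_L)}\leq\lb\|f\|^2\,.
\end{equation}
Write the two integration variables in the numerator as $sn$ and $ss'n'$. The
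invariance of $T$ and (\ref{cov}) turn the quotient into
\begin{equation}\label{cut}
\int\!dn\,ds'\,dn'\;T(n,s'n')\,\big(f(n),f(s'n')\big)\,\theta_L(s')\,,\qquad
\theta_L(s')=\frac{\mu\{s\in B_L:ss'\in B_L\}}{\mu(B_L)}\,.
\end{equation}
Normalized on $B_L$, the measure $\mu$ is the law of $s=(x,e^{-Lt})$ with $x$
uniform in the unit ball and $t$ uniform in $(0,1)$. Fix $s'=(b,a)$. For every
such $x$ and $t$, the point
\[
ss'=(x+e^{-Lt}b,\;ae^{-Lt})
\]
lies in $B_L$ once $L$ is large enough. Hence $\theta_L(s')\to1$ as
$L\to\infty$. Since $0\leq\theta_L\leq1$, dominated convergence shows that
(\ref{cut}) tends to (\ref{form}). The claim follows from (\ref{l2}).
\end{proof}

\subsection{The case of equality}

\begin{proposition}\label{equal}
Let $0\neq f\in\cH(\tau)$ satisfy $\bt f=\lb f$. Then $f=u\,v$ a.e., where
$u\in\cH(1)$ is a.e.\ strictly positive and $v\in V$ is a constant unit vector
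fixed by $\tau$.
\end{proposition}

\begin{proof}
Let $u(m)=\|f(m)\|$. The Cauchy--Schwarz inequality in $V$, followed by
Proposition \ref{bound} for the trivial representation, gives
\begin{equation}\label{chain}
\lb\|f\|^2=(f,\bt f)\leq(u,\bt u)\leq\lb\|u\|^2=\lb\|f\|^2\,.
\end{equation}
So both inequalities are equalities. Since $\lb-\bt\geq0$ on $\cH(1)$, the
second equality gives $\lb u=\bt u$, and therefore $u>0$ a.e. Since the kernel
is a.e.\ strictly positive, the first equality gives
\[
\mathrm{Re}\,\big(f(n),f(m')\big)=\|f(n)\|\,\|f(m')\|\qquad
\text{for almost all }(n,m')\,.
\]
Choose one $n$ with $u(n)>0$ for which this holds for almost all $m'$, and put
$v=f(n)/u(n)$. Then $f=u\,v$ a.e. Inserting this into (\ref{cov}) and using
$u(pm)=a(p)^\rho u(m)$ yields $\tau(p)v=v$ for every $p\in P$.
\end{proof}

\section{The ground state sector}

\subsection{$\cG_\sigma(\bt)$ vanishes for all but one representation}

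\begin{proof}[Proof of Theorem \ref{main}]
Choose $\tau$ as in Lemma \ref{embed}. By Lemma \ref{frob}, $\bt_\sigma$ is the
restriction of $\bt$ to a closed invariant subspace of $\cH(\tau)$. As $\tau$
has no fixed vector, Proposition \ref{equal} shows that $\lb$ is not an
eigenvalue of $\bt_\sigma$. Part (a) now follows from Lemma \ref{eigen}. By
Proposition \ref{bound} we have $0\leq\bt_\sigma\leq\lb$. A nonzero compact
positive operator has its norm as an eigenvalue, which gives (b).
\end{proof}

\subsection{The remaining fiber}

\begin{proof}[Proof of Theorem \ref{second}]
By Lemma \ref{frob}, $\bt_{00}$ is $\bt$ acting on $\cH(1)$. It is positivity
improving because the kernel is a.e.\ strictly positive, and
$0\leq\bt_{00}\leq\lb$ by Proposition \ref{bound}. For the reverse bound on its
norm let $\phi\in L^2(\cM)$ and put $u(m)^2=\int_Pdp\,|\phi(pm)|^2$. Then
$u\in\cH(1)$ by (\ref{modular}), and $\|u\|=\|\phi\|_{L^2}$. The Cauchy--Schwarz
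inequality in $p$ gives
\[
(\phi,\bt\phi)_{L^2}=\int\!dn\,dm'\;T(n,m')\int_P\!dp\;
\overline{\phi(pn)}\,\phi(pm')\leq(u,\bt u)\,.
\]
Thus $\|\bt_{00}\|=\lb$, and this is an eigenvalue if $\bt_{00}$ is compact. The
criterion for $\cG_{00}(\bt)\neq\{0\}$ is Lemma \ref{eigen}.

Suppose that $\lb$ is an eigenvalue. By Proposition \ref{equal} every
eigenvector is a constant multiple of a strictly positive function. No two of
them are orthogonal, so the eigenvalue is simple. Let $u_0>0$ be an eigenvector
and $\Phi_0(m)(g)=u_0(gm)$. By Lemma \ref{eigen}, $\cG_{00}(\bt)$ consists of
the functions $\Omega_v=(\Phi_0(\cdot),v)$, and
$\Omega_v(g^{-1}m)=\Omega_{\pi_{00}(g)v}(m)$. By irreducibility the map
$v\mapsto\Omega_v$ is injective, and the translates of any nonzero $\Omega_v$
span a subspace which is dense for the norm $\|v\|$.

It remains to evaluate $\Omega_v$ for the $K$-fixed vector $v(g)=y(go)^\rho$. In
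hyperboloid coordinates $y(q)=(q_0-\vec q\cdot\vec e\,)^{-1}$, where the unit
vector $\vec e$ points towards $\infty$. Identify $M\backslash K$ with $S^{N-1}$
by $\vec p=k^{-1}\vec e$, and set $\psi_0(n,\vec p\,)=u_0(kn)$. With $q=go$,
\[
\Omega_v(g^{-1}n)=\big(\Phi_0(n),\pi_{00}(g)v\big)
=\int_K\!dk\;u_0(kn)\,y(kq)^\rho\,,
\]
which is (\ref{poisson}).
\end{proof}

\subsection{Weighted ground states}

In \cite[Section 3.4]{NS} the first condition in (\ref{norm}) is relaxed to
\begin{equation}\label{weight}
\int_\cN\!dn\,|w(n)|^2\,\|F(n)\|_1^2<\infty\,,
\end{equation}
for a suitable weight $w\in L^2(\cN)$. The ground states are then obtained from
generalized eigenfunctions of $\bt_\sigma$ belonging to the point $\lb$ of its
spectrum. Assertion (A) remains true in this setting. Case (iii) is settled by
Theorem \ref{main}(b), which says that $\lb$ is not in the spectrum. Cases (i)
and (ii) need no growth condition at all, by the following averaging argument
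taken from \cite{NS}.

\begin{proposition}
Let $\Omega=\Tr\,F\neq0$ be $\sigma$-equivariant. Assume that $\Omega$ is
strictly positive, or that it is a $K$-singlet in one of the two senses
$\Omega(km)=\Omega(m)$ or $F(kn)=F(n)$ for all $k\in K$. Then $\pi_\sigma$
belongs to the principal series.
\end{proposition}

\begin{proof}
Let $E=\int dk\,\pi_\sigma(k)$ be the projector onto the $K$-fixed vectors. In
the first two cases $\Tr[F(m)E]=\int dk\,\Omega(km)$ does not vanish
identically. In the third case $F(n)=F(n)E$. So $E\neq0$. A $K$-fixed vector in
an irreducible subrepresentation of $L^2(G)$ would be a square integrable
eigenfunction of the Laplacian on $Q$. There is none, since the spectrum of this
operator is purely continuous \cite{Helgason}.
\end{proof}

Assertion (B) does not survive the passage to (\ref{weight}), as Appendix A
shows. The argument in \cite[Proposition 4.1]{NS} gives a strict inequality for
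each individual vector of a fiber with $(\om,\xi)\neq(0,0)$. Strictness can be
lost on taking the supremum, so the inequality
$\|\bt_{\om\xi}\|<\|\bt_{00}\|$ stated there needs an additional hypothesis,
such as compactness.

\section{Conclusions and outlook}

The universality of the ground state representation has been traced to two
facts. The stabilizer of a point at infinity is amenable, and the kernel of the
transfer operator is strictly positive. Neither depends on the rank of the
symmetric space. This yields, for linear groups, the extension which is expected
in \cite[Section 5]{NS}.

\begin{theorem}
Let $G$ be a noncompact connected linear semisimple Lie group with maximal
compact subgroup $K$ and minimal parabolic subgroup $P$, and let $\cM$ be as in
(\ref{slice}). Let $\pi_{00}$ be unitarily induced from the trivial
representation of $P$. Then Theorem \ref{main} holds for every irreducible
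tempered representation $\pi_\sigma$ not equivalent to $\pi_{00}$.
\end{theorem}

\begin{proof}
Let $S\subset P$ be the solvable factor of the Iwasawa decomposition, put
$M=P\cap K$, and define the character $a^{\rho}$ by (\ref{modular}). The
solvable group $S$ is amenable, and $\mu$ is its right Haar measure. So there is
a sequence of compact sets $B_L\subset S$ with $\theta_L\to1$ pointwise
\cite{Paterson}. With these sets, Lemmas \ref{eigen} and \ref{frob} and both
propositions of Section 3 are proved as before.

Every irreducible tempered representation is contained in one unitarily induced
from a parabolic subgroup $P'=M'A'N'\supset P$, where the inducing data are a
discrete series representation of $M'$ and a unitary character of $A'$
\cite{Knapp}. The regular representation of $M'$ is induced from that of
$M'\cap P$. By induction in stages, $\pi_\sigma$ is therefore contained in
$I(\tau)$ for some unitary $\tau$, and $0\leq\bt_\sigma\leq\lb$. If $\lb$ were
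an eigenvalue of $\bt_\sigma$, then by Proposition \ref{equal} the eigenvector
would take its values in $I(1)\otimes v\subset I(\tau)$ for a $\tau$-fixed
vector $v$. This subrepresentation is equivalent to $\pi_{00}$, hence
irreducible \cite{Kostant}, and it would meet $\cL_\sigma$ nontrivially. That
forces $\pi_\sigma\simeq\pi_{00}$. So $\lb$ is not an eigenvalue, and (a) and
(b) follow as in Section 4.1.
\end{proof}

When the particles are not bound, $\|\bt\|$ need not be an eigenvalue of any
fiber operator. Appendix A suggests that the weighted ground states then form a
much larger space. We do not determine its representation content.

\appendix
\section{Two free particles}

Let $\cM=Q\times Q$, with points $m=(m_1,m_2)$ and $m_j=(x_j,y_j)$. Let
$\bt=e^{\Delta}$, where $\Delta=\Delta_1+\Delta_2$ is the Laplacian of $\cM$. In
half space coordinates
\begin{equation}\label{lap}
\Delta+2\rho^2=\sum_{j=1,2}\Big[(y_j\partial_{y_j}-\rho)^2
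+y_j^2\,\Delta_{x_j}\Big]\,.
\end{equation}
The heat kernel of $Q$ is strictly positive, has integral one and has Gaussian
decay, and the spectrum of $-\Delta_j$ is $[\rho^2,\infty)$; see \cite{DM}. So
$\bt$ is an invariant transfer operator with $\lb=e^{-2\rho^2}$.

The two hypotheses of \cite[Section 3.4]{NS} are satisfied. The first asks that
$\int dm'\,T(m,m')^2$ be bounded, and here it is a finite constant. The second
asks for an invariant weight $w\in L^2(\cN)$ such that $w^{-1}\bt w$ is bounded
on $L^2(\cM)$. Take $w(m)=e^{-c\,d(m_1,m_2)}$ with $c>\rho$, where $d$ is the
hyperbolic distance. The kernel of $w^{-1}\bt w$ is at most
$T(m,m')\,e^{c\,d(m_1,m_1')+c\,d(m_2,m_2')}$, which passes the Schur test.

\begin{proposition}
For this transfer operator:
\begin{itemize}
\item[(a)] There is a nonzero bounded $K$-invariant solution of
$\bt\Omega=\lb\Omega$ which satisfies (\ref{weight}) and is equivariant for
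$\pi_{\om0}$ with $\om=\rho\neq0$.
\item[(b)] For every $\om\geq0$ the number $\lb$ lies in the spectrum of
$\bt_{\om0}$. In particular $\|\bt_{\om0}\|=\|\bt_{00}\|$.
\end{itemize}
\end{proposition}

By (b), the counterexample (a) cannot be removed by requiring $\lb$ to be a
spectral value of the fiber operator.

\begin{proof}
Suppose $f$ is smooth, and that $f$ and its first two covariant derivatives grow
at most exponentially. By the Gaussian decay of the kernel we may differentiate
$\lb^{1-t}e^{t\Delta}f$ in $t$ and integrate by parts. This gives
\begin{equation}\label{duhamel}
\bt f-\lb f=\int_0^1\!dt\;\lb^{1-t}\,e^{t\Delta}(\Delta+2\rho^2)f\,.
\end{equation}

(a) Let $f(m)=y_1^{\rho+i\rho}$. The two terms in (\ref{lap}) contribute
$-\rho^2f$ and $\rho^2f$, so $\bt f=\lb f$. The function $f$ obeys the
transformation law in (\ref{cov}) with $\tau=a^{i\rho}$, and it equals $1$ on
$\cN$. Hence $\Phi(m)(g)=f(gm)$ is an equivariant map into $\cL_{\rho0}$ with
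$\|\Phi(m)\|=1$. Let $v\in\cL_{\rho0}$ be the vector equal to $1$ on $K$, and put
\[
\Omega(m)=(\Phi(m),v)=\int_K\!dk\;\overline{f(km)}\,.
\]
This function is continuous, bounded and $K$-invariant. It equals $1$ on $\cN$
and solves $\bt\Omega=\lb\Omega$. It is the trace of
$F(m)=(\Phi(m),\cdot\,)\,v$, which has trace norm one, so (\ref{weight}) holds.

(b) Put $r=|x_1-x_2|$ and $t_j=\log(y_j/r)$. For a nonzero
$\chi\in C_c^\infty(-2,-1)$ and $L\geq1$ define
\[
f_L(m)=(y_1y_2)^\rho\,r^{-\rho+i\om}\,\chi(t_1/L)\,\chi(t_2/L)\,,
\]
with $f_L=0$ where $r=0$. This is a smooth function obeying (\ref{cov}) with
$\tau=a^{i\om}$. Its restriction to $\cN$ has compact support, so
(\ref{duhamel}) applies. On $\cN$ we have $y_1=1$ and $r=|x_2|$, and after the
angular integration the measure $y_2^{2\rho}r^{-2\rho}dn$ is a constant multiple
of $dt_1\,dt_2$. Thus $\|f_L\|$ is a positive constant times $L$.

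Now apply (\ref{lap}) to $f_L$. The $y$-derivatives produce a factor
$O(L^{-2})$, and the $x$-derivatives a factor $O(y_j^2/r^2)=O(e^{-2L})$.
Therefore $|(\Delta+2\rho^2)f_L|\leq\mathrm{const}\cdot L^{-2}(y_1y_2/r)^\rho$,
with support in $-2L<t_1,t_2<-L$. It follows that
\[
\|(\Delta+2\rho^2)f_L\|=O(L^{-2})\,\|f_L\|\,.
\]
By Proposition \ref{bound}, $e^{t\Delta}$ has norm at most $\lb^t$ on
$\cH(\tau)$. So (\ref{duhamel}) gives $\|\bt f_L-\lb f_L\|=O(L^{-2})\|f_L\|$,
and the $f_L$ are approximate eigenvectors of $\bt_{\om0}$ for the value $\lb$.
\end{proof}

\end{document}
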